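# Extending to a model structure is $\Sigma^1_1$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droz and Zakharevich proved that no first-order theory characterizes the categories with weak equivalences that extend to Quillen model structures. We determine the exact complexity of this property. For countable categories it is complete analytic. For large bicomplete categories it is complete among existential second-order statements of set theory, so no criterion quantifying only over sets is equivalent to it. For complete lattices it is not axiomatizable in $\mathcal L_{\infty,\kappa}$ for any cardinal $\kappa$.

## 1. Introduction

A *relative category* is a category $\mathcal C$ with a wide subcategory $\mathcal W$. It *extends* if $\mathcal W$ is the class of weak equivalences of a model structure on $\mathcal C$. As in [DZ21], a model category need only have finite limits and colimits. *Bicomplete* means that all small limits and colimits exist. We regard relative categories as structures in a finite relational language, whose elements are the objects and morphisms.

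By definition, extending is a $\Sigma^1_1$ property: there exist two classes of morphisms satisfying some first-order axioms. The question is whether it has a simpler description.

### Previous results

The best negative result I know of is the main theorem of Droz and Zakharevich [DZ21, Theorem A]. It gives two elementarily equivalent relative posets, exactly one of which extends. The one that does not extend is uncountable. The one that does is obtained from the Löwenheim–Skolem theorem, and is countable and not bicomplete. This leaves room for a first-order criterion for countable categories, a first-order criterion for bicomplete categories, or a general criterion in infinitary logic.

There are also positive results. For countable posets, extending is first-order [DZ21, Theorem C]. For finite lattices there is an explicit criterion [MOR+]. Salch and Singh [SS] give a first-order criterion for a variant on preorders in which the fibrant and cofibrant objects are prescribed.

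### New results

**Theorem A (countable categories).**

1. The set of relative categories with underlying set $\mathbb N$ that extend is complete analytic.
2. The set of indices of computable relative categories that extend is $\Sigma^1_1$-complete. Some computable relative category extends, but not to a hyperarithmetical model structure.
3. For each countable ordinal $\alpha$, there are two countable relative categories that satisfy the same $\mathcal L_{\infty,\omega}$-sentences of quantifier rank at most $\alpha$, exactly one of which extends.

All three statements hold already for additive categories with finite limits and colimits.

In particular, the property is not Borel. So even among countable categories it is defined by no first-order theory and by no sentence of $\mathcal L_{\omega_1,\omega}$.

The logic $\mathcal L_{\infty,\lambda^+}$ allows arbitrary set-indexed conjunctions and quantification over $\lambda$ variables at once.

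**Theorem B (complete lattices).** For every infinite cardinal $\lambda$ there are two relative categories $E^0,E^1$, whose underlying categories are complete distributive lattices of the same cardinality, such that:

1. $E^0$ and $E^1$ satisfy the same sentences of $\mathcal L_{\infty,\lambda^+}$;
2. $E^0$ extends to a proper combinatorial model structure;
3. $E^1$ does not extend.

No single pair can work for all $\lambda$, since a structure of size at most $\lambda$ is determined up to isomorphism by a sentence of $\mathcal L_{\infty,\lambda^+}$.

For large categories we work in NBG, Gödel–Bernays class theory with choice for sets. Global choice is not needed. The results apply in particular to any Grothendieck universe $V_\kappa$ with $\kappa$ inaccessible, taking its subsets as the classes. A formula is *elementary* if it quantifies only over sets. It may have free class variables.

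**Theorem C (large categories).** There is an elementary formula that defines, from $e\in\mathbb N$ and a class $P$, a relative category $\mathcal E(e,P)$ whose underlying category is a bicomplete distributive lattice, with the following property. For every elementary formula $\varphi(X,P)$, with Gödel number $e$, NBG proves that for all $P$,
$$\mathcal E(e,P)\text{ extends}\iff\exists X\,\varphi(X,P).$$
From a witness to either side, a witness to the other is elementarily definable using $P$ and set parameters.

**Corollary D.**

1. For every elementary formula $\psi(Y,X,P)$ there is an $e$ such that NBG proves, for all $P$,
$$\mathcal E(e,P)\text{ extends}\iff\neg\,\forall X\,\psi(\mathcal E(e,P),X,P).$$
2. There is a bicomplete relative poset, definable without parameters, that extends if and only if $(V,\in)$ has a truth predicate. Kelley–Morse set theory proves that it extends, while NBG, if consistent, does not. No model structure extending it is definable from set parameters.

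Part 1 gives an explicit counterexample to every proposed criterion that quantifies only over sets. Such a criterion may mention arbitrary small diagrams, sets of generating maps and cardinals. It may even begin with a universal class quantifier.

### Method

Section 2 reduces the extension problem, for suitable functors, to the existence of a section. Section 3 encodes embeddings of linear orders as sections, using vector spaces with two norms. Section 4 encodes branches of trees as sections of lattice homomorphisms. Sections 5 and 6 apply the second construction.

## 2. A splitting criterion

Let $p:\mathcal C\to\mathcal D$ be a faithful functor that is surjective on objects. Let $\mathcal W_p$ be the class of morphisms that $p$ sends to isomorphisms.

We identify $\mathcal C(X,Y)$ with a subset of $\mathcal D(pX,pY)$. Thus, for a morphism $u$ of $\mathcal D$, writing $u:X\to Y$ asserts that $u$ lies in this subset. Write $X\sqsubseteq Y$ if $pX=pY$ and $1:X\to Y$.

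Call $p$ *admissible* if the following conditions hold.

- **(A1)** If $X\sqsubseteq Y\sqsubseteq X$, then $X=Y$. Every isomorphism $pX\to d$ of $\mathcal D$ is an isomorphism $X\to Y$ of $\mathcal C$ for some $Y$ over $d$.
- **(A2)** For each $u:pX\to pY$ there is an object $X\wedge u^*Y$ over $pX$ such that $v:Z\to X\wedge u^*Y$ if and only if $v:Z\to X$ and $uv:Z\to Y$.
- **(A3)** For each $u:pX\to pY$ there is an object $Y\vee u_*X$ over $pY$ such that $v:Y\vee u_*X\to Z$ if and only if $v:Y\to Z$ and $vu:X\to Z$.

When $u=1$ we write $X\wedge Y$ and $Y\vee X$. Every surjective lattice homomorphism is admissible, with the usual meets and joins.

**Proposition 2.1.** Suppose that $p$ is admissible and $\mathcal C$ has finite limits and colimits. Then $(\mathcal C,\mathcal W_p)$ extends if and only if there is a functor $s:\mathcal D\to\mathcal C$ with $ps=1$. A section is elementarily definable from a model structure, and conversely.

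For posets this follows from the criterion by "choices of centers" in [DZ21, Theorem B], and the proof below adapts that idea. See [DZ15, BG] for related constructions.

*Proof.* Suppose a model structure is given. We claim that if $X$ is cofibrant and $Y$ is fibrant, then every $u:pX\to pY$ is a morphism $X\to Y$.

Put $Z=X\wedge u^*Y$. Factor the weak equivalence $Z\sqsubseteq X$ as an acyclic cofibration $j:Z\to Z'$ followed by an acyclic fibration $q:Z'\to X$. Since $Y$ is fibrant, $u:Z\to Y$ equals $gj$ for some $g:Z'\to Y$. Since $X$ is cofibrant, $q$ has a section $t:X\to Z'$. In $\mathcal D$ the morphism $q$ is invertible and $qt=1=qj$, so $t=j$ there. Hence $u=gt:X\to Y$, proving the claim.

By bifibrant replacement and (A1), each object $d$ of $\mathcal D$ has a bifibrant object $sd$ over it. By the claim and (A1) this object is unique. By the claim again, $s$ is a functor.

Conversely, let $s$ be a section. Put $\chi X=spX$ and $RX=X\vee\chi X$. Every $u:pX\to pY$ is a morphism $\chi X\to\chi Y$. For $f:X\to Y$ define
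$$M_f=RX\wedge f^*Y,\qquad N_f=\chi Y\vee f_*X.$$
Call $f$ a *fibration* if $M_f\sqsubseteq X$, and a *cofibration* if $Y\sqsubseteq N_f$.

*Lifting.* Let $i:A\to B$ be a cofibration and $f:X\to Y$ a fibration, with one of them in $\mathcal W_p$. Any commutative square $fa=bi$ has a diagonal $h:pB\to pX$ in $\mathcal D$. We have $h:\chi B\to\chi X\sqsubseteq RX$ and $hi=a:A\to X\sqsubseteq RX$. So $h:N_i\to RX$, and therefore $h:B\to RX$. Since also $fh=b:B\to Y$, we obtain $h:B\to M_f\sqsubseteq X$.

*First factorization.* Factor $f:X\to Y$ as $X\sqsubseteq M_f\to Y$. The first map is a weak equivalence, and it is a cofibration because $M_f\sqsubseteq RX$. The second is a fibration because $RM_f\sqsubseteq RX$, which gives $RM_f\wedge f^*Y\sqsubseteq M_f$.

*Second factorization.* Put $Z=N_f\wedge Y$ and factor $f$ as $X\to Z\sqsubseteq Y$. The first map is a cofibration because $Z\sqsubseteq N_f$. The second is a weak equivalence. It is a fibration because $RZ\sqsubseteq N_f$, which gives $RZ\wedge Y\sqsubseteq Z$.

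*Retracts.* If $f$ has the right lifting property for all acyclic cofibrations, then lifting against $X\sqsubseteq M_f$ gives $M_f\sqsubseteq X$. If $f$ has the left lifting property for all acyclic fibrations, then lifting against $Z\sqsubseteq Y$ gives $Y\sqsubseteq Z\sqsubseteq N_f$. So fibrations and cofibrations are characterized by lifting properties, and are closed under retracts and composition. Finally, $\mathcal W_p$ is closed under retracts and satisfies two-out-of-three. ∎

## 3. Countable categories

### Norms

Let $L$ be a nonempty linear order. Order $L\times\mathbb Z$ lexicographically, comparing the $L$-coordinates first, and adjoin a least element $-\infty$. Let $\mathbb Z$ act by translating the second coordinate. Write $v_2$ for the 2-adic valuation on $\mathbb Q$.

An *$L$-norm* on a finite-dimensional $\mathbb Q$-vector space $V$ is a function of the form
$$\nu\Big(\sum_i a_ie_i\Big)=\max_{a_i\ne0}\big(\gamma_i-v_2(a_i)\big),\qquad \nu(0)=-\infty,$$
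where $(e_i)$ is a basis and $\gamma_i\in L\times\mathbb Z$. We call such a basis *orthogonal*. These are variants of the norms of Goldman and Iwahori [GI], written additively. They satisfy
$$\nu(x+y)\le\max(\nu(x),\nu(y)),\qquad \nu(ax)=\nu(x)-v_2(a)\quad(a\neq0).$$

A linear map $f:(V,\nu)\to(V',\nu')$ is a *contraction* if $\nu'(fx)\le\nu(x)$ for all $x$. It suffices to check this on an orthogonal basis of $V$. On a direct sum, the maximum of the two norms is an $L$-norm.

**Lemma 3.1.** Let $\nu$ be an $L$-norm on $V$, and let $U\subseteq V$ be a subspace. Then $\nu|_U$ is an $L$-norm. The minimum $\bar\nu(x+U)=\min_{u\in U}\nu(x+u)$ exists and defines an $L$-norm on $V/U$.

*Proof.* It suffices to find an orthogonal basis of $V$ that contains a basis of $U$. Suppose that $(e_i)$ is orthogonal, and that $e_1,\dots,e_r$ lie in $U$ but do not span it. Then $U$ contains a nonzero combination of the $e_i$ with $i>r$. Divide it by the coefficient of a term of largest norm. This gives $e_j+w\in U$, where $j>r$, the vector $w$ is a combination of the other basis vectors, and $\nu(w)\le\nu(e_j)$.

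The two linear maps that send $e_j$ to $e_j\pm w$ and fix the other basis vectors are mutually inverse contractions. Hence they are isometries, and replacing $e_j$ by $e_j+w$ preserves orthogonality. Continue by induction. ∎

### Encoding embeddings

Let $K,L$ be nonempty linear orders. Let $\mathcal N(K)$ be the category of spaces $\mathbb Q^n$, $n\geq0$, equipped with a $K$-norm, with contractions as morphisms.

Let $\mathcal A(K,L)$ have as objects the triples $(\mathbb Q^n,\mu,\nu)$, where $\mu$ is a $K$-norm and $\nu$ is an $L$-norm. The two norms need not be given by the same basis. Its morphisms are the linear maps that are contractions for both norms. Let $p:\mathcal A(K,L)\to\mathcal N(K)$ forget $\nu$. We give $\mathcal A(K,L)$ the weak equivalences $\mathcal W_p$, that is, the morphisms that are bijective isometries for the first norm.

The category $\mathcal A(K,L)$ is additive. By Lemma 3.1 it has kernels and cokernels, so it has finite limits and colimits.

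**Theorem 3.2.** $\mathcal A(K,L)$ extends if and only if there is a strictly increasing map $K\to L$.

*Proof.* The functor $p$ is faithful and surjective on objects, and (A1) is clear. Let $X=(V,\mu,\nu)$, $Y=(V',\mu',\nu')$ and $u:pX\to pY$. For (A2), give $V$ the second norm $\max(\nu,\nu'\circ u)$. It is the restriction of the direct sum norm to the graph of $u$. For (A3), give $V'$ the quotient of the direct sum norm under
$$V\oplus V'\to V',\qquad(x,y)\mapsto ux+y.$$
Both are $L$-norms by Lemma 3.1, and they have the required universal properties. So $p$ is admissible. By Proposition 2.1 it remains to decide when $p$ has a section.

Let $h:K\to L$ be strictly increasing. Then $h\times1:K\times\mathbb Z\to L\times\mathbb Z$ is strictly increasing and commutes with translations. Hence $(V,\mu)\mapsto(V,\mu,(h\times1)\circ\mu)$ is a section.

Conversely, let $s$ be a section. For $k\in K$ let $b_k$ be $\mathbb Q$ with the $K$-norm in which $1$ has norm $(k,0)$. Let $(h(k),m_k)$ be the second norm of $1$ in $s(b_k)$. If $k<k'$, then multiplication by any rational number is a morphism $b_{k'}\to b_k$. Applying $s$ to multiplication by $2^{-n}$ gives
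$$(h(k),m_k+n)\le(h(k'),m_{k'})\qquad\text{for all }n\in\mathbb N.$$
Therefore $h(k)<h(k')$. ∎

### Proof of Theorem A

Fix a countable $K$. Each object or morphism of $\mathcal A(K,L)$ has a *name* $(\sigma,\bar\ell)$. Here $\bar\ell$ is a finite tuple from $L$, and $\sigma$ lists the remaining data: rational matrices, integers and elements of $K$.

Contractions can be tested on orthogonal bases, and two norms are equal exactly when the identity is a contraction in both directions. So the following depend only on the data $\sigma$ and on the order relations among the entries of the tuples $\bar\ell$:

- whether a name denotes an object or a morphism;
- whether two names denote the same element;
- whether given named elements satisfy a relation of the language.

If $K$ is computable, this dependence is computable.

(1) The set in question is analytic, because the model category axioms are first-order in the three classes of maps.

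Let $K$ be the negative integers, and let $L$ be a linear order on $\mathbb N$. Enumerating the least names of elements gives a copy of $\mathcal A(K,L)$ on $\mathbb N$. This copy is uniformly computable from $L$, so it depends continuously on $L$. By Theorem 3.2 it extends exactly when $L$ is not a well-order. The linear orders on $\mathbb N$ that are not well-orders form a complete analytic set [Ke, §27]. This proves (1).

(2) The index set is $\Sigma^1_1$ for the same reason. For every $\Sigma^1_1$ set $I\subseteq\mathbb N$ there are uniformly computable linear orders $L_n$ such that $n\in I$ if and only if $L_n$ is not a well-order [Sa, Chapter I]. The reduction above therefore proves completeness.

Harrison [Ha] constructed a computable linear order $L$ that is not a well-order but has no hyperarithmetical descending sequence. For this $L$, the computable relative category $\mathcal A(K,L)$ extends. From any model structure extending it, one can compute the bifibrant object $s(b_k)$ over $b_k$ by searching. This computes the descending sequence $h(-1)>h(-2)>\cdots$. So the model structure is not hyperarithmetical.

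(3) Put $\beta=\omega\cdot\alpha$. We first find countable ordinals $0<\delta<\delta'$ that satisfy the same sentences of rank at most $\beta$. Up to equivalence there is only a set of such sentences, so some two ordinals $0<\delta<\delta'$ agree on them. By Karp's theorem [Ka], this agreement is equivalent to the existence of a back-and-forth sequence $(I_\xi)_{\xi\le\beta}$ of nonempty sets of finite partial isomorphisms. Take the transitive collapse of a countable elementary submodel of a large $H(\theta)$ containing these data. The collapse fixes the countable ordinal $\beta$, and being a back-and-forth sequence is absolute. So we may assume that $\delta$ and $\delta'$ are countable.

Put $K=\delta'$. Each sentence about $\mathcal A(K,L)$ translates, uniformly in $L$, into a sentence about $L$. Atomic formulas become quantifier-free formulas. An existential quantifier becomes a disjunction, over all $\sigma$, of finite blocks of existential quantifiers restricted to valid names. By induction, rank at most $\xi$ translates into rank at most $\omega\cdot\xi$.

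Thus $\mathcal A(\delta',\delta')$ and $\mathcal A(\delta',\delta)$ agree on sentences of rank at most $\alpha$. By Theorem 3.2, the first extends and the second does not. ∎

## 4. From towers to bicomplete lattices

In this section $\Omega$ is either a regular uncountable cardinal or the class $\mathrm{Ord}$ of all ordinals. In both cases:

> $(*)$ Every function $\Omega\to\mathbb N$ takes some value unboundedly often. In particular, every nondecreasing such function is eventually constant.

For $\mathrm{Ord}$ this follows from Replacement. All classes constructed below are elementarily definable from the given data and set parameters, so the arguments take place in NBG.

A *tower* $T$ consists of levels $T_\alpha$, for $\alpha<\Omega$, and functorial restriction maps $T_\beta\to T_\alpha$, $t\mapsto t|\alpha$, for $\alpha\le\beta$. If $\Omega$ is a cardinal, the levels are sets. If $\Omega=\mathrm{Ord}$, they may be proper classes. For $A\subseteq T_\beta$, write $A|\alpha$ for its image in $T_\alpha$. A *branch* is a sequence $b_\alpha\in T_\alpha$, $\alpha<\Omega$, with $b_\beta|\alpha=b_\alpha$ whenever $\alpha\le\beta$.

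### Two ways to find a branch

**Lemma 4.1.** Suppose that $F_\alpha\subseteq T_\alpha$, for $\delta\le\alpha<\Omega$, are nonempty finite sets with $F_\alpha\subseteq F_\beta|\alpha$ whenever $\alpha\le\beta$. Then $T$ has a branch.

*Proof.* The sizes $|F_\alpha|$ are nondecreasing, hence constant from some $\delta'$ on. From there on, restriction is a bijection $F_\beta\to F_\alpha$. Pick an element of $F_{\delta'}$. Its restrictions and its unique preimages in the sets $F_\beta$ form a branch. ∎

The next lemma is related to the Baumgartner–Malitz–Reinhardt lemma on finite subsets of trees [BMR]. The usual proof of that lemma uses an ultrafilter. We give a direct argument that also works for proper classes.

**Lemma 4.2.** Let $B_\alpha\subseteq T_\alpha$ be finite for each $\alpha<\Omega$. Suppose that for each $\beta$ there is a finite $A\subseteq T_\beta$ such that $A|\alpha$ meets $B_\alpha$ for all $\alpha\le\beta$. Then $T$ has a branch.

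*Proof.* Let $G\subseteq\Omega$ be finite and nonempty. A *cover* of $G$ is a finite set $A\subseteq T_\beta$, for some $\beta\ge\max G$, such that $A|\alpha$ meets $B_\alpha$ for all $\alpha\in G$. Let $c(G)\ge1$ be the least size of a cover. By $(*)$, the sets in the hypothesis can be taken to have one fixed size for unboundedly many $\beta$. Hence $c$ is bounded.

The function $\delta\mapsto\max\{c(G):\min G\ge\delta\}$ is nonincreasing. So it has a constant value $n\geq1$ from some $\delta_0$ on. For $\gamma\ge\delta_0$, let $G_\gamma$ be the first finite set, in a fixed definable well-order of the finite sets of ordinals, with $\min G_\gamma\ge\gamma$ and $c(G_\gamma)=n$. Define the finite set
$$F_\gamma=\bigcup_{\alpha\in G_\gamma}B_\alpha|\gamma\ \subseteq\ T_\gamma.$$

Below, $H$ ranges over nonempty finite subsets of $[\delta_0,\Omega)$. A *witness* for $H$ is a node $a$ of level at least $\max H$ such that $a|\gamma\in F_\gamma$ for all $\gamma\in H$.

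Every $H$ has a witness. Indeed, let $A$ be a cover of $\bigcup_{\gamma\in H}G_\gamma$ with $|A|\le n$, and take any $a\in A$. For $\gamma\in H$, the set $A\setminus\{a\}$ is too small to cover $G_\gamma$. So $a|\alpha\in B_\alpha$ for some $\alpha\in G_\gamma$, and hence $a|\gamma\in F_\gamma$.

Call $t\in F_\gamma$ *good* if every $H$ containing $\gamma$ has a witness $a$ with $a|\gamma=t$. Fix $\beta\ge\delta_0$. For each of the finitely many nodes of $F_\beta$ that are not good, take a set $H$ that shows this. Let $H^*$ be the union of these sets and $\{\beta\}$. Every witness for $H^*$ restricts to a good node of $F_\beta$, so $F_\beta$ has a good node.

Moreover, if $\delta_0\le\gamma\le\beta$ and $t\in F_\gamma$ is good, then $H^*\cup\{\gamma\}$ has a witness $a$ with $a|\gamma=t$. Thus $t$ is the restriction of the good node $a|\beta$. Lemma 4.1 now applies to the sets of good nodes. ∎

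### Families of finite sets

A *family* on a class $S$ is a collection $x$ of nonempty finite subsets of $S$ that is closed under finite supersets in $S$, and whose minimal members form a set. When $S$ is a proper class, we represent $x$ by its set of minimal members.

Families are closed under set-indexed unions and nonempty set-indexed intersections. Indeed, let $S_0$ be the union of all minimal members of the given families. For each of them we have $A\in x\iff A\cap S_0\in x$. So the minimal members of their union or intersection are subsets of the set $S_0$.

A *transversal* of a collection of finite sets is a finite set that meets every member. Define
$$\operatorname{tp}(x)=\begin{cases}0&\text{if }x=\varnothing,\\ 1&\text{if }x\ne\varnothing\text{ and }x\text{ has a transversal},\\ 2&\text{if }x\text{ has no transversal.}\end{cases}$$

**Lemma 4.3.** For families $x,y$ on $S$,
$$\operatorname{tp}(x\cup y)=\max(\operatorname{tp}x,\operatorname{tp}y),\qquad \operatorname{tp}(x\cap y)=\min(\operatorname{tp}x,\operatorname{tp}y).$$

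*Proof.* The function $\operatorname{tp}$ is monotone. A union of transversals of $x$ and $y$ is a transversal of $x\cup y$, which gives the first equation.

If $A\in x$ and $A'\in y$, then $A\cup A'\in x\cap y$. So $x\cap y$ is nonempty when $x$ and $y$ are. If both have type 2, then $A$ and $A'$ can be chosen disjoint from any given finite set, so $x\cap y$ has type 2. ∎

### The lattice of a tower

Given $T$, define a tower $\widetilde T$ by $\widetilde T_\beta=T_\beta\times\mathbb N$, with $(t,n)|\alpha=(t|\alpha,0)$ for $\alpha<\beta$. A branch of $\widetilde T$ projects to a branch of $T$.

Let $E(T)$ consist of a top element $\top$ and all sequences $x=(x_\alpha)_{\alpha<\Omega}$ such that:

- $x_\alpha$ is a family on $\widetilde T_\alpha$;
- $x_\alpha=\varnothing$ for all sufficiently large $\alpha$;
- if $\alpha\le\beta$ and $A\in x_\beta$, then $A|\alpha\in x_\alpha$.

Order the sequences by levelwise inclusion. Sequences that are eventually empty or zero are coded by their nontrivial parts, which are sets.

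Binary joins and nonempty set-indexed meets of sequences are computed levelwise. So $E(T)$ is a distributive lattice with all small meets. If $\Omega$ is a cardinal, then $E(T)$ is a set, and hence a complete lattice. If $\Omega=\mathrm{Ord}$, then any set of sequences is empty above a common level, so small joins exist and are computed levelwise. In both cases $E(T)$ is bicomplete.

Put $p(x)=(\operatorname{tp}x_\alpha)_{\alpha<\Omega}$, and let $p(\top)$ be a new top element. Let $D$ be the image of $p$, with sequences ordered pointwise. By Lemma 4.3, $p:E(T)\to D$ is a surjective lattice homomorphism. We regard $E(T)$ as a relative category with weak equivalences $\mathcal W_p$.

**Theorem 4.4.** Suppose that all levels of $T$ are nonempty. Then $E(T)$ extends if and only if $T$ has a branch. Every model structure extending it is proper.

*Proof.* Since $p$ preserves binary meets and joins, $\mathcal W_p$ is stable under all pullbacks and pushouts. This gives properness. By Proposition 2.1, it remains to show that $p$ has a monotone section if and only if $T$ has a branch.

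*From a branch to a section.* Let $(b_\alpha)$ be a branch, and put
$$Z^0_\alpha=\varnothing,\qquad Z^1_\alpha=\{(b_\alpha,0)\},\qquad Z^2_\alpha=\{b_\alpha\}\times\mathbb N.$$
For a sequence $d\in D$, let $s(d)_\alpha$ consist of the finite subsets of $\widetilde T_\alpha$ that meet $Z_\alpha^{d_\alpha}$. This family has type $d_\alpha$.

Suppose that $\alpha<\beta$ and $A\in s(d)_\beta$. Then $d_\beta\ne0$, and so $d_\alpha\ne0$, because $d$ is in the image of $p$. Also $(b_\alpha,0)\in A|\alpha$. Hence $A|\alpha\in s(d)_\alpha$, and $s(d)\in E(T)$. Sending top to top completes a monotone section $s$.

*From a section to a branch.* Let $s$ be a monotone section. Let $d^\beta$ be the sequence that is $1$ at levels $\le\beta$ and $0$ above. It belongs to $D$: take $t\in\widetilde T_\beta$, and at each level $\alpha\le\beta$ take the finite sets containing $t|\alpha$.

Put $x^\beta=s(d^\beta)$. These elements increase with $\beta$. Fix $\alpha$, and let
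$$y_\alpha=\bigcup_{\beta<\Omega}x^\beta_\alpha.$$
Each $x^\beta_\alpha$ has a transversal, so there is a largest number $k(\beta)\in\mathbb N$ of pairwise disjoint members of $x^\beta_\alpha$. The function $k$ is nondecreasing, hence bounded by $(*)$. Thus $y_\alpha$ has a finite pairwise disjoint subcollection of maximum size. The union of that subcollection is a transversal of $y_\alpha$.

To avoid global choice, we select a transversal canonically. Let $m$ be the least size of a transversal of $y_\alpha$. There are only finitely many transversals of size $m$. Indeed, a set $B$ with $|B|<m$ misses some $A\in y_\alpha$, and every transversal containing $B$ contains one of the finitely many sets $B\cup\{a\}$ with $a\in A$. Start from $B=\varnothing$ and repeat this $m$ times. Let $B_\alpha$ be the union of all transversals of size $m$. It is a finite subset of $\widetilde T_\alpha$ and a transversal of $y_\alpha$.

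For any $\beta$ there is some $A\in x^\beta_\beta$. For each $\alpha\le\beta$ we have $A|\alpha\in x^\beta_\alpha\subseteq y_\alpha$, so $A|\alpha$ meets $B_\alpha$. By Lemma 4.2, $\widetilde T$ has a branch, and so does $T$. ∎

## 5. Proof of Theorem B

We linearize a surjective inverse system with empty limit, in the style of Higman and Stone [HS]. We then use the standard device of comparing a system of groups with a torsor over it.

Let $\Omega=\lambda^+$. Let $S_\alpha$ be the set of injections $t:\alpha\to\lambda$ whose range has a complement of size $\lambda$. Under restriction these sets form a tower $S$. Every node extends to every higher level: split the complement of its range into two sets of size $\lambda$, and take the new values in one of them. The tower has no branch, since $\lambda^+$ does not inject into $\lambda$.

Let $\mathbb F_2[S_\alpha]$ be the vector space with basis $S_\alpha$, and extend the restriction maps linearly. For $i\in\{0,1\}$, let $T^i_\alpha$ be the set of vectors whose coefficients sum to $i$. Each $T^i$ is a tower with nonempty levels. Put $E^i=E(T^i)$.

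The zero vectors form a branch of $T^0$. By Theorem 4.4, $E^0$ extends to a proper model structure. This structure is combinatorial: a complete lattice is locally presentable, and the sets of all cofibrations and all acyclic cofibrations serve as generators.

If $T^1$ had a branch, the supports of its vectors would satisfy the hypothesis of Lemma 4.1 in $S$. So $T^1$ has no branch, and $E^1$ does not extend.

It remains to compare the two structures. For $\beta<\lambda^+$, let $E^i_\beta$ be the full relative subcategory of $E^i$ on $\top$ and the sequences that are empty above level $\beta$. It is constructed from the levels $\le\beta$ of $T^i$ alone. For $t\in S_\beta$, the bijections
$$T^0_\alpha\to T^1_\alpha,\qquad g\mapsto g+t|\alpha\qquad(\alpha\le\beta)$$
commute with restriction. They therefore induce an isomorphism of relative categories $f_t:E^0_\beta\to E^1_\beta$. If $t'$ extends $t$, then $f_{t'}$ extends $f_t$.

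Each $E^i$ is the union of the strictly increasing chain $(E^i_\beta)_{\beta<\lambda^+}$. So both have cardinality $\lambda^+\cdot\sup_\beta|E^0_\beta|$.

Any set of at most $\lambda$ objects and morphisms of $E^i$ lies in some $E^i_\beta$. Since nodes of $S$ extend to all higher levels, any $f_t$ extends to an $f_{t'}$ whose domain or range, as appropriate, contains that set.

It follows by induction on formulas that every $f_t$ preserves and reflects every $\mathcal L_{\infty,\lambda^+}$-formula. Atomic formulas, negations and conjunctions are immediate. For an existential quantifier, extend $f_t$ to include the witnesses and apply the induction hypothesis. Hence $E^0$ and $E^1$ satisfy the same sentences. ∎

## 6. Proofs of Theorem C and Corollary D

We represent a $\Sigma^1_1$ statement by a tree of approximations to a witness. This idea is standard; compare the class trees in [EH].

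*Proof of Theorem C.* Regard the formula $\varphi$ with Gödel number $e$ as a first-order sentence about $(V,\in,X,P)$, written using $\neg$, $\wedge$ and $\exists$. Treat numbers that code no such sentence as coding a false one.

A *stage* is a pair $(\theta,x)$, where $\theta>0$ is an ordinal and $x\subseteq V_\theta$, such that
$$M(\theta,x)=(V_\theta,\in,x,P\cap V_\theta)\models\varphi.$$
Write $(\theta,x)\prec(\theta',x')$ if $\theta<\theta'$, $x=x'\cap V_\theta$, and every subformula of $\varphi$ is absolute between $M(\theta,x)$ and $M(\theta',x')$. These definitions use only satisfaction in set structures, so they are elementary, uniformly in $e$ and $P$.

We claim that $\exists X\,\varphi(X,P)$ holds if and only if there is a $\prec$-increasing sequence of stages of length $\mathrm{Ord}$.

Suppose that $\varphi(X,P)$ holds. The reflection theorem holds in NBG for elementary formulas with class parameters. It gives unboundedly many $\theta$ for which all subformulas of $\varphi$ are absolute between $M(\theta,X\cap V_\theta)$ and $(V,\in,X,P)$. Listing these $\theta$ in increasing order gives the required sequence.

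Conversely, let $(\theta_i,x_i)_{i\in\mathrm{Ord}}$ be such a sequence. Put $M_i=M(\theta_i,x_i)$ and $X=\bigcup_i x_i$. The $\theta_i$ are unbounded, and $X\cap V_{\theta_i}=x_i$. By induction over the finitely many subformulas of $\varphi$, each is absolute between every $M_i$ and $(V,\in,X,P)$. The only nontrivial case is a formula $\exists y\,\rho$ that is true in $V$ with parameters in $M_i$. A witness lies in some $M_j$ with $j>i$. By the induction hypothesis $M_j\models\exists y\,\rho$, and by the definition of $\prec$ the same holds in $M_i$. Since $M_0\models\varphi$, we obtain $\varphi(X,P)$. This proves the claim.

Let $U_\alpha$ be the class of $\prec$-increasing sequences of stages of length $\alpha$. Define a tower with $\Omega=\mathrm{Ord}$ by
$$T_\alpha=U_\alpha\ \sqcup\ \{\gamma\in\mathrm{Ord}:\gamma\ge\alpha\}.$$
Its maps are restriction on the first summand and inclusion on the second. The second summand makes every level nonempty and contains no branch. By the claim, $T$ has a branch if and only if $\exists X\,\varphi(X,P)$.

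Set $\mathcal E(e,P)=E(T)$ and apply Theorem 4.4. Every passage between a class $X$, a branch, a section and a model structure was given by an elementary definition with set parameters. This gives the last assertion of the theorem. ∎

*Proof of Corollary D.* (1) The formula $\neg\psi(\mathcal E(n,P),X,P)$ is elementary, with a free number variable $n$. Gödel's diagonal lemma gives an elementary formula $\varphi(X,P)$, with Gödel number $e$, such that NBG proves
$$\varphi(X,P)\iff\neg\psi(\mathcal E(e,P),X,P).$$
Apply Theorem C to $\varphi$.

(2) Let $\varphi(X)$ say that $X$ is a truth predicate: a class of pairs, each consisting of a formula of set theory and an assignment, that satisfies Tarski's recursive clauses. This is an elementary condition. Let $e$ be its Gödel number, and take $\mathcal E(e,\varnothing)$.

Kelley–Morse set theory proves that a truth predicate exists, so it proves that $\mathcal E(e,\varnothing)$ extends. By Theorem C, a model structure definable from set parameters would give a truth predicate definable from set parameters. This contradicts Tarski's theorem.

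Finally, any model of ZFC, together with its parametrically definable classes, is a model of NBG. In such a model $\mathcal E(e,\varnothing)$ does not extend. ∎
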